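\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Stability of monotone cellular automata under diffusing faults}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study monotone binary cellular automata on $\Z^d$ whose faults are carried by a Poisson system of continuous time random walks. The faults are never repaired, and an adversary controls every cell they occupy. We prove that for every dimension and every positive jump rate, Toom's stability theorem remains true: the all-zero state survives a small density of moving and transient faults if and only if the automaton is an eroder. In the plane this contrasts with McCann's theorem that no such automaton can remember a bit when the faults stand still.

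The motion does leave a trace in finite volume. On the $L\times L$ torus, we show that Toom's rule remembers a bit for a time $\exp(\Theta(L/\log L))$, instead of $\exp(\Theta(L))$. The proofs combine a deterministic renormalization of the eroder property with exponential moment bounds for the walks on sets of bounded potential.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Toom's stability theorem \cite{Too80} explains how a homogeneous array of unreliable cells can store a bit forever. It says that the all-zero state of a monotone cellular automaton resists weak noise exactly when the automaton is an \emph{eroder}, meaning that it wipes out every finite island of ones. The theorem underlies generic phase coexistence out of equilibrium \cite{BG85} and the reliable computer of G\'acs and Reif \cite{GR88}. Other proofs can be found in \cite{BS88,BG91,SST22}, and extensions to multi-level, random and asynchronous rules in \cite{GT18,SST25,CL26}. The faults in this theory are short-lived. Toom's hypothesis on the random set $F$ of faulty space-time points is that
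\begin{equation}\label{toom}
\P(S\subset F)\le \delta^{|S|}\qquad\text{for all finite }S,
\end{equation}
with $\delta$ small.

Permanent faults change the picture. McCann \cite{McC07} proved that no monotone binary automaton on $\Z^2$ remembers a bit in the presence of both permanent and transient faults, however rare they are; see also \cite[Section 1]{MP08}. A third dimension restores memory, but G\'acs \cite{Gac89} has argued that only planar arrays are physically realistic. A related belief in physics is that quenched disorder destroys phase coexistence in two dimensions, even out of equilibrium \cite{VBM14}.

Between these two theorems lie faults that last forever but move, such as impurities diffusing through the array. Which theorem do they follow? There is a reason to expect McCann's. A droplet of size $L$ is eroded in time of order $L$, during which a fault travels a distance of only $\sqrt L$, so the faults look frozen. For critical points with dynamic exponent less than two, Vojta and Dickman \cite{VD16} indeed predict the same relevance criterion for diffusing and for quenched disorder. Nor does Toom's theorem apply. A fault with jump rate $\nu$ stays put for $n$ steps with probability at least $e^{-\nu n}$, so \eqref{toom} fails for $\delta<e^{-\nu}$ at every positive density.

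The closest rigorous results we know are those of Sidoravicius and Stauffer \cite{SS15} and of Baldasso and Teixeira \cite{BT18}, who construct oriented paths that avoid a system of diffusing particles. Such paths give stability for rules of oriented percolation type, in which a zero is certified by a single fault-free path. These rules erode ones but not zeros, so they cannot store a bit. We have not seen the general question stated as a formal conjecture, but to our knowledge it was open even for Toom's rule. We answer it for all monotone binary rules.

\begin{definition}(Diffusing faults.)
Fix $\nu,\rho>0$ and $\e\in[0,1]$. Let $\mu$ be the stationary measure on paths $Y:\R\to\Z^d$ of the simple random walk with jump rate $\nu$, whose one-time marginals are the counting measure. The \emph{walks} form a Poisson point process with intensity $\rho\mu$. Independently, each point of $\Z^{d+1}$ is a \emph{transient fault} with probability $\e$. The set $F\subset\Z^{d+1}$ of faults consists of the transient faults and of the points $(t,Y_t)$, where $t\in\Z$ and $Y$ is a walk.
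\end{definition}

\begin{definition}(The faulty automaton.)
Let $\varphi:\{0,1\}^{\Z^d}\to\{0,1\}$ be monotone, non-constant, and dependent on finitely many coordinates. Put $\sigma_0\equiv0$ and, for $t\ge1$,
\[
\sigma_t(x)=\begin{cases}1,&(t,x)\in F,\\ \varphi\big(\sigma_{t-1}(x+\cdot)\big),&(t,x)\notin F.\end{cases}
\]
We call $\varphi$ an \emph{eroder} if, without faults, every configuration with finitely many ones reaches the all-zero state in finite time.
\end{definition}

By monotonicity, $\sigma$ dominates the trajectory produced by any adversary who chooses the values of the faulty cells, even one who knows all of $F$ in advance. The main example is \emph{Toom's rule} on $\Z^2$, for which $\varphi(\sigma)$ is the majority of $\sigma(0)$, $\sigma(e_1)$ and $\sigma(e_2)$. We can now state our results.

\begin{theorem}[Stability under diffusing faults]\label{T:main}
Let $d\ge1$ and $\nu>0$. If $\varphi$ is an eroder, then
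\[
\lim_{\rho,\e\downarrow0}\ \sup_{t,x}\ \P(\sigma_t(x)=1)=0 .
\]
If $\varphi$ is not an eroder, then $\P(\sigma_t(x)=1)\to1$ as $t\to\infty$ for every $\e>0$.
\end{theorem}

The second assertion is contained in Toom's theorem, see \cite[Section 1.2]{SST22}, and we only prove the first. Toom's rule is symmetric in $0$ and $1$, so it remembers a bit for every $\nu>0$ when $\rho$ and $\e$ are small. By McCann's theorem it does not for $\nu=0$.

The model is defined in the same way on the torus $(\Z/L\Z)^2$. With transient faults alone, the lifetime of Toom's rule there is exponential in $L$ \cite{BS88}. Diffusing faults shorten it.

\begin{theorem}[Lifetime on the torus]\label{T:torus}
Let $\nu>0$ and consider the model on $(\Z/L\Z)^2$.
\begin{itemize}
\item[(i)] Let $\varphi$ be an eroder and $\delta>0$. There are $\rho_0,c>0$ such that, for $\rho,\e\le\rho_0$ and all large $L$, we have $\P(\sigma_t(x)=1)\le\delta$ for all $x$ and all $t\le\exp(cL/\log L)$.
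\item[(ii)] Let $\varphi$ be Toom's rule and $\rho,\e>0$. There is $C<\infty$ such that, with probability tending to one as $L\to\infty$, we have $\sigma_t\equiv1$ for all $t\ge\exp(CL/\log L)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R:bounded}
Theorem \ref{T:main} is false for walks with bounded steps, so its proof must use the occasional long displacements of a continuous time walk. Take $d=1$ and lazy discrete time walks with steps in $\{-1,0,1\}$. Let $\varphi(\sigma)=1$ if and only if $\sigma$ has a one in $[-8,-2]$ and a one in $[2,8]$. This is an eroder.

Let $a_t\le b_t$ be the ordered positions of two walks. If $\sigma_t=1$ on $[a_t+3,b_t-3]$, then $\sigma_{t+1}=1$ on $[a_t+2,b_t-2]$, which contains $[a_{t+1}+3,b_{t+1}-3]$. The hypothesis is vacuous when the two walks meet, and so it holds ever after. Any $k$ given walks eventually meet pairwise. With probability tending to $1-2^{1-k}$, one of them is then below $-3$ and another is above $3$. Hence $\P(\sigma_t(0)=1)\to1$ for every $\rho>0$.
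\end{remark}

\begin{remark}
The G\'acs--Reif array \cite{GR88} on $\Z^2\times\Z$ simulates an arbitrary one-dimensional automaton. It alternates Toom's vote within each plane with the simulated nearest neighbour rule across planes. A non-faulty cell $(x,y)$ is correct if, for some two-point set $P\subset\{0,e_1,e_2\}$, all cells in $(x+P)\times\{y-1,y,y+1\}$ were correct one step earlier. The errors are therefore dominated by an eroder on $\Z^3$. By Theorem \ref{T:main}, the array computes reliably under a small density of diffusing faults.
\end{remark}

\subsection{Outline of proof}\label{S:outline}

Let $\varphi$ be an eroder. Fix an integer $R\ge\max(1,26\nu)$ such that $\varphi$ depends only on the cells in $[-R,R]^d$. We use the following form of Toom's erosion criterion (\cite[Lemma 12]{Pon13}; see also \cite[Section 1.3]{SST22}, where $0$ and $1$ are exchanged). There are $m\ge2$ linear forms $u_s$ on $\R^d$ and non-empty sets $A_s\subset[-R,R]^d\cap\Z^d$ such that $\varphi(\sigma)=0$ whenever $\sigma$ vanishes on one of the $A_s$, and
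\begin{equation}\label{polar}
\sum_{s=1}^m u_s=0,\qquad \sum_{s=1}^m v_s=1,\qquad\text{where } v_s:=\min_{a\in A_s}u_s(a).
\end{equation}
We write $|\cdot|$ for the supremum norm, and fix $\kappa\ge1$ with $|u_s(x)|\le\kappa|x|$. Then $|v_s|\le\kappa R$.

Let $U=\{(t,x):t\ge1,\ \sigma_t(x)=1\}$. Each $(t,x)\in U\setminus F$ has, for every $s$, a predecessor $(t-1,x+a)\in U$ with $a\in A_s$. Our strategy is to show that a version of this property holds at larger and larger scales, outside rarer and rarer bad sets.

\begin{definition}(Regular pairs.)
A \emph{$T$-step} leads from $(t,x)$ to a point $(t-T,x')$ with $|x'-x|\le RT$. It has \emph{type} $(s,\eta)$ if $u_s(x'-x)\ge(v_s-\eta)T$. A \emph{$T$-chain} is a sequence of points joined by $T$-steps. A pair $(V,B)$ of subsets of $\Z^{d+1}$ is \emph{$(T,\eta)$-regular} if, from every point of $V\setminus B$ and for every $s$, there is a $T$-step of type $(s,\eta)$ to a point of $V$.
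\end{definition}

For $z=(t,x)$, let
\[
\Lambda(z,r)=\{(t',x')\in\Z^{d+1}: t-r\le t'\le t,\ |x'-x|\le Rr\}.
\]
For a finite set $E\subset\Z^{d+1}$, let $H_T(E)$ be the least possible sum of the side lengths in a cover of $E$ by cubes of side at least $T$.

\begin{lemma}[Renormalization]\label{L:ren}
There is a constant $K$ with the following property. Let $(V,B)$ be $(T,\eta)$-regular with $0\le\eta\le1/(2m)$, and let $Q\in\N$ and $0<\delta\le1/K$. Define
\begin{align*}
V'&=\{z\in V:\text{ a $T$-chain of $Q$ steps in $V$ starts from }z\},\\
B'&=\{z:H_T(B\cap\Lambda(z,2QT))>\delta QT\}.
\end{align*}
Then $(V',B')$ is $(QT,\eta+K\delta)$-regular. Moreover, $B$ meets $\Lambda(z,QT)$ for every $z\in V\setminus V'$.
\end{lemma}

The pair $(U,F)$ is $(1,0)$-regular, but it is useless as a starting point, since one walk already gives $F$ a size $H_1$ comparable to that of any box it crosses. We first have to show that a single walk is harmless. Let $w$ be a large integer. For a path $Y$ and $t\in\Z$, write
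\[
Y^i=Y_{t-i},\qquad g^s_i=u_s(Y^i)-v_si,\qquad 0\le i\le w.
\]
Call an index $k$ an \emph{$s$-cut} if $g^s_i<g^s_j-2\kappa R$ whenever $0\le j\le k<i\le w$. We say that $Y$ is \emph{tame at time $t$} if the following hold for all $0\le j<i\le w$:
\begin{itemize}
\item[(T1)] $|Y^i-Y^j|\le w^{2/3}$;
\item[(T2)] if $i-j\ge w^{2/3}$, then $[j,i)$ contains an $s$-cut for every $s$ with $v_s>0$.
\end{itemize}
Let $U_0=U\setminus F$. Let $B_0$ be the set of $z=(t,x)$ such that $\Lambda(z,w)$ contains a transient fault, or is visited by two different walks, or is visited by a walk that is not tame at time $t$.

\begin{lemma}[One walk is harmless]\label{L:one}
The pair $(U_0,B_0)$ is $(w,\eta_0)$-regular, with $\eta_0=4\kappa Rw^{-1/3}$.
\end{lemma}

We now introduce the scales
\begin{equation}\label{scales}
q_j=2^jw,\qquad T_0=w,\qquad T_{j+1}=q_j^{20}\,T_j,\qquad \ell:=T_1=w^{21}.
\end{equation}
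Let $(U_{j+1},B_{j+1})$ be the pair obtained from $(U_j,B_j)$ by Lemma \ref{L:ren}, with $T=T_j$, $Q=q_j^{20}$ and $\delta=1/q_j$. For large $w$ the iteration can be continued forever, because $\eta_0+K\sum_j q_j^{-1}\le1/(2m)$. The sets $B_j$ depend only on the walks and the transient faults, and their laws are translation invariant. To bound their densities, put
\begin{equation}\label{bj}
b_1=b_2=b_3=1,\qquad
b_j=\begin{cases}q_j^{8},&d=1\\ q_j^{12},&d\ge2\end{cases}\quad(j\ge4),\qquad n_j=\prod_{1\le i<j}b_i .
\end{equation}

\begin{proposition}[Bad points are rare]\label{P:bad}
If $w$ is large and $\rho,\e\le e^{-w}$, then $\P(0\in B_j)\le\exp(-w^{1/6}n_j)$ for all $j\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\rho,\e\le e^{-w}$ and $z=(t,x)$. Since $U$ contains no point with time coordinate less than $1$, we have $z\notin U_j$ for large $j$. So if $z\in U$, then either $z\in F$, or $z\in U_j\setminus U_{j+1}$ for some $j\ge0$. In the second case $B_j$ meets $\Lambda(z,T_{j+1})$, by Lemma \ref{L:ren}. Therefore
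\begin{equation}\label{sum}
\P(\sigma_t(x)=1)\le\rho+\e+\sum_{j\ge0}T_{j+1}^{d+2}\,\P(0\in B_j).
\end{equation}
If $0\in B_0$, then $\Lambda(0,w)$ contains a fault, so $\P(0\in B_0)\le2w^{d+2}e^{-w}$. For $j\ge1$ we have
\begin{equation}\label{growth}
\log T_{j+1}\le Cj^2\log w,\qquad n_j\ge\max(1,2^{j-4}).
\end{equation}
By Proposition \ref{P:bad}, the right hand side of \eqref{sum} is thus at most $1/w$ for large $w$. Letting $w\to\infty$ completes the proof.
\end{proof}

Several of the ideas we use are borrowed. Enclosing errors in shrinking simplices goes back to Toom and to \cite{GR88,BS88,BG91}, and the hierarchical treatment of sparse noise to G\'acs \cite{Gac01}. Proposition \ref{P:bad} follows the scheme of R\'ath \cite{Rat15} for random interlacements, which sets the entropy of an embedded tree against the capacity of its leaves. We estimate the leaves by integrating out the Poisson field and expanding the resulting exponential, as is done for catalysts and polymers in \cite{GdH06,SSSX21}. The main new ingredients are Lemma \ref{L:one} and the form of Lemma \ref{L:ren}, whose use of $H_T$ yields the sharp order $L/\log L$.

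Sections \ref{S:ren} and \ref{S:one} are deterministic, and prove Lemmas \ref{L:ren} and \ref{L:one}. Section \ref{S:thin} bounds the probability that many distant points lie in $B_1$, and Section \ref{S:bad} deduces Proposition \ref{P:bad}. Theorem \ref{T:torus} is proved in Section \ref{S:torus}. Three estimates for a single walk or a pair of walks are collected in Appendix \ref{S:rw}.

Unless stated otherwise, constants $c,C\in(0,\infty)$ depend only on $d,\nu,R,\varphi$ and the choices in \eqref{polar}. The integer $w$ is always assumed large in terms of these.

\section{Renormalization of the eroder property}\label{S:ren}

In this section we prove Lemma \ref{L:ren}. We cover the bad points by well separated simplices of small total height. A chain can always avoid these simplices, and it is forced off its course only at the times they occupy.

\begin{proof}[Proof of Lemma \ref{L:ren}]
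If $z\in V$ and $B$ does not meet $\Lambda(z,QT)$, then regularity lets us take $Q$ consecutive steps in $V$ from $z$. This proves the last assertion.

\medskip\noindent\emph{Simplices.} Put $\gamma=1-m\eta\in[\frac12,1]$ and $\lambda_s(t,x)=u_s(x)+(v_s-\eta)t$. By \eqref{polar}, $\sum_s\lambda_s(t,x)=\gamma t$. A step of type $(s,\eta)$ does not decrease $\lambda_s$. By a \emph{simplex} we mean a non-empty, possibly unbounded set
\[
\Delta=\{(t,x)\in\Z^{d+1}:t\ge a,\ \lambda_s(t,x)\le c_s\text{ for all }s\},
\]
together with its parameters $a,c_1,\dots,c_m$. Its time coordinates lie in $[a,b]$, where $b=\gamma^{-1}\sum_sc_s$. Its \emph{weight} is $\|\Delta\|=b-a+4m\kappa RT$.

A cube of side $r\ge T$ lies in a simplex of weight at most $K_0r$, where $K_0=10m\kappa R$. Indeed, let $z_*$ be a point of the cube with the least time coordinate $a$, and take $c_s=\lambda_s(z_*)+3\kappa Rr$. Then $b-a\le6m\kappa Rr$.

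Call two simplices $\Delta,\Delta'$ \emph{adjacent} if there are $(t,x)\in\Delta$ and $(t,x')\in\Delta'$ with $|x-x'|\le2RT$. Both are then contained in the simplex $\Delta''$ with parameters $a''=a\wedge a'$ and $c''_s=c_s\vee c'_s$. Since $a\vee a'\le t$ and $c_s\wedge c_s'\ge\lambda_s(t,x)-2\kappa RT$, we have
\[
a''\ge a+a'-t,\qquad b''\le b+b'-t+4m\kappa RT.
\]
Hence $\|\Delta''\|\le\|\Delta\|+\|\Delta'\|$.

\medskip\noindent\emph{Avoiding the simplices.} Let $K=2\kappa RK_0$, and fix $z=(t,x)\in V'\setminus B'$. Take an optimal cover of $B\cap\Lambda(z,2QT)$ by cubes, replace each cube by a simplex, and merge adjacent simplices for as long as possible. We obtain pairwise non-adjacent simplices that cover $B\cap\Lambda(z,2QT)$ and have total weight at most $K_0\delta QT$.

Let $W$ be the set of points of $V$ outside these simplices. Call $i\in\{0,\dots,2Q\}$ \emph{blocked} if $t-iT\in[a,b]$ for one of the simplices. A simplex blocks at most $(b-a)/T+1\le\|\Delta\|/T$ indices. So at most $K_0\delta Q\le Q/2$ indices are blocked.

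We claim that from every $y\in W\cap\Lambda(z,2QT)$ some $T$-step leads to $W$. Since $y\in V\setminus B$, there are steps of type $(s,\eta)$ from $y$ to points $y_s\in V$, for $s=1,\dots,m$. Suppose that all the $y_s$ lie in simplices. They have the same time coordinate and are within distance $2RT$ of each other, so they lie in the same simplex $\Delta$. Then $\lambda_s(y)\le\lambda_s(y_s)\le c_s$ for every $s$, and the time coordinate of $y$ exceeds $a$. Thus $y\in\Delta$, a contradiction.

\medskip\noindent\emph{The long step.} Fix $s$. We build a $T$-chain $z=z_0,z_1,\dots,z_{2Q}$ in $V$, with $z_i=(t-iT,x_i)$. First follow the chain given by $z\in V'$ up to the first unblocked index $i_0\le Q/2$. Then $z_{i_0}\in W$. From $z_i\in W$, take a step of type $(s,\eta)$ to $W$ if there is one, and otherwise take any step to $W$. The second case occurs only if $i+1$ is blocked.

Altogether, at most $K_0\delta Q$ steps fail to be of type $(s,\eta)$. Each of them changes $u_s$ by at least $-\kappa RT\ge(v_s-\eta)T-2\kappa RT$. Therefore
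\[
u_s(x_Q-x)\ge(v_s-\eta-K\delta)QT,\qquad |x_Q-x|\le RQT.
\]
The remaining $Q$ steps show that $z_Q\in V'$. This is the required $QT$-step.
\end{proof}

\section{Erosion past a single walk}\label{S:one}

In this section we prove Lemma \ref{L:one}. A walk can hold up a chain for a while, as in Remark \ref{R:bounded}. After a cut, however, it has fallen behind the chain for good.

\begin{proof}[Proof of Lemma \ref{L:one}]
Fix $s$ and $z=(t,x_0)\in U_0\setminus B_0$. All faults in $\Lambda(z,w)$ are positions of a single walk $Y$ that is tame at time $t$. In particular, the box contains at most one fault at each time.

We build a $1$-chain $z_i=(t-i,x_i)$ in $U_0$, for $0\le i\le w$. Suppose that $z_{i-1}\in U_0$ has been chosen. As it is a non-faulty one, for each $s'$ there is $a_{s'}\in A_{s'}$ with $(t-i,x_{i-1}+a_{s'})\in U$. The $a_{s'}$ are not all equal, because $\sum_{s'}u_{s'}(a_{s'})\ge1$ while $\sum_{s'}u_{s'}=0$. So at least one of these points is not a fault.

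We take $x_i=x_{i-1}+a_s$ if this gives a point of $U_0$, and then $u_s(x_i)\ge u_s(x_{i-1})+v_s$. Otherwise we take another of the points that lies in $U_0$, and call $i$ a \emph{contact}. At a contact we have $Y^i=x_{i-1}+a_s$, and so
\begin{equation}\label{contact}
u_s(Y^i)\ge u_s(x_{i-1})+v_s,\qquad u_s(x_i)\ge u_s(Y^i)-2\kappa R .
\end{equation}

If there is no contact, then $u_s(x_w-x_0)\ge v_sw$. Otherwise let $i_1\le i_2$ be the first and the last contact. By \eqref{contact},
\[
u_s(Y^{i_1})\ge u_s(x_0)+v_si_1,\qquad u_s(x_w)\ge u_s(Y^{i_2})-2\kappa R+v_s(w-i_2).
\]
Together with (T1), this gives
\begin{equation}\label{loss}
u_s(x_w-x_0)\ge v_sw-v_s(i_2-i_1)-\kappa w^{2/3}-2\kappa R .
\end{equation}

If $v_s\le0$, the term $-v_s(i_2-i_1)$ can be dropped. Suppose that $v_s>0$. For consecutive contacts $j<i$, \eqref{contact} gives $u_s(Y^i)\ge u_s(Y^j)-2\kappa R+v_s(i-j)$, that is, $g^s_i\ge g^s_j-2\kappa R$. So $[j,i)$ contains no $s$-cut. Hence neither does $[i_1,i_2)$, and $i_2-i_1<w^{2/3}$ by (T2).

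In all cases $u_s(x_w-x_0)\ge v_sw-4\kappa Rw^{2/3}$. Thus $z_w\in U_0$ is reached from $z$ by a $w$-step of type $(s,\eta_0)$.
\end{proof}

\section{Bad points in thin sets}\label{S:thin}

In this section we establish the substitute for \eqref{toom} that the walks do satisfy. It concerns $B_1$ rather than $F$, and only sets of bounded potential. Recall that $\ell=w^{21}$, and put
\[
\Gamma(z)=\min\big\{1,(\ell^2/|z|)^{d/2}\big\}.
\]
A finite set $S\subset\Z^{d+1}$ is \emph{thin} if its points are at mutual distance at least $\ell^2$, and $\sum_{z'\in S}\Gamma(z-z')\le3$ for every $z\in\Z^{d+1}$.

\begin{proposition}\label{P:thin}
If $\rho,\e\le e^{-w}$, then $\P(S\subset B_1)\le\exp(-w^{1/5}|S|)$ for every thin set $S$.
\end{proposition}

\begin{proof}
Let $n=|S|\ge1$. For each $z_i=(t_i,x_i)\in S$, choose $\tau_i\in3\ell\Z$ such that $[t_i-3\ell,t_i]$ is contained in the \emph{slab} $[\tau_i,\tau_i+6\ell]$. Discarding at most half of the points, we may assume that the $\tau_i$ are congruent modulo $6\ell$. Two slabs then either coincide or have disjoint interiors.

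Let $r=3R\ell$, and let $D_i$ be the ball of radius $2r$ around $x_i$. Balls that belong to the same slab are disjoint. A path is \emph{near} $i$ if it is in $D_i$ at time $\tau_i$. It \emph{intrudes} at $i$ if it is not near $i$ but comes within distance $r$ of $x_i$ during the slab. Put $N_i(Y)=1$ in the first case, $N_i(Y)=w$ in the second, and $N_i(Y)=0$ otherwise. Let $X_i$ be the sum of $N_i(Y)$ over all walks.

\medskip\noindent\emph{Three ways to be bad.} Consider the following events.
\begin{itemize}
\item[$(a_i)$] The box $\Lambda(z_i,3\ell)$ contains a transient fault.
\item[$(b_i)$] $X_i\ge w$.
\item[$(c_i)$] Fewer than $w$ walks are near $i$, and either one of them is not tame at some integer time in $[\tau_i+w,\tau_i+6\ell]$, or two of them are within distance $4Rw$ at more than $w^{13}$ integer times of the slab.
\end{itemize}

Suppose that none of them occurs. Then no walk intrudes, so every walk that visits $\Lambda(z_i,3\ell)$ is near $i$, and is tame at all the times listed in $(c_i)$. If $z'=(t',x')\in B_0\cap\Lambda(z_i,2\ell)$, then $\Lambda(z',w)$ must be visited by two of these walks. By (T1), both are within distance $2Rw$ of $x'$ at time $t'$.

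It follows that $B_0\cap\Lambda(z_i,2\ell)$ is covered by at most $w^2\cdot w^{13}$ cubes of side $5Rw$, one for each pair of walks and each time at which they are within distance $4Rw$. Since $5Rw^{16}\le T_1/q_0$, we have $z_i\notin B_1$.

Consequently, if $S\subset B_1$, then one of the three kinds of events occurs for all $i$ in some set $I$ with $|I|\ge n/6$. We will show that for each $I$ and each kind, this has probability at most
\begin{equation}\label{each}
\exp(-\tfrac12w^{1/4}|I|).
\end{equation}
The proposition follows, because $3\cdot2^n\exp(-w^{1/4}n/12)\le\exp(-w^{1/5}n)$.

\medskip\noindent\emph{The events $(a_i)$ and $(c_i)$.} The $(a_i)$ are independent, and each has probability at most $\ell^{d+2}e^{-w}$. This gives \eqref{each}.

For the $(c_i)$, condition on all the walks up to the start of a slab. The events of earlier slabs are then determined. The events of the present slab depend on the increments of disjoint sets of walks, so they are conditionally independent. By Lemmas \ref{L:tame} and \ref{L:pair}, each has conditional probability at most
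\[
6\ell w\,e^{-w^{1/4}}+w^2e^{-w}\le e^{-w^{1/4}/2}.
\]
Going through the slabs one at a time gives \eqref{each}.

\medskip\noindent\emph{The events $(b_i)$.} Let $\theta\in(0,1)$ be a constant to be chosen, and put
\begin{equation}\label{defV}
\Psi(y)=2\theta\min\big\{1,e^{-(|y|-2r)/4}\big\}.
\end{equation}
For a slab with starting time $\tau$, let $I_\tau=\{i\in I:\tau_i=\tau\}$ and $G_\tau=\sum_{i\in I_\tau}N_i$. We claim that a single random walk satisfies
\begin{equation}\label{slab}
\E\big[e^{\theta G_\tau}-1\,\big|\,Y_\tau=y\big]\le\sum_{i\in I_\tau}\Psi(y-x_i).
\end{equation}

Let $J$ be the number of its jumps in the slab, which is Poisson with mean $6\nu\ell$. An intrusion at $i$ requires at least $r$ jumps that land in $D_i$. Hence $G_\tau\le1+wJ/r\le1+J$. Without intrusions $G_\tau\le1$, and therefore
\[
e^{\theta G_\tau}-1\le\sum_{i\in I_\tau}\Big(2\theta\,\mathbf 1\{Y\text{ is near }i\}+3e^J\,\mathbf 1\{Y\text{ intrudes at }i\}\Big).
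\]
An intrusion at $i$ also requires $J\ge u:=|y-x_i|/2$, where $u\ge r\ge78\nu\ell$. Since
\[
\E[e^J;J\ge u]\le e^{-u}\,\E[e^{2J}]\le e^{-u+39\nu\ell}\le e^{-u/2},
\]
and $3\le2\theta e^{r/2}$ for large $w$, we obtain \eqref{slab}.

Let $P_t$ be the semigroup of the walk. A shift of its argument by at most $6\ell$ changes $\Gamma$ by a bounded factor. So by Lemma \ref{L:pot} and thinness, for all $(t,y)\in\Z^{d+1}$,
\begin{equation}\label{pot}
\sum_{i\in I:\,\tau_i\ge t}P_{\tau_i-t}\Psi(y-x_i)\le C\theta\sum_{i\in I}\Gamma\big(z_i-(t,y)\big)\le3C\theta\le\tfrac14,
\end{equation}
if $\theta$ is a small enough constant. The exponential formula for Poisson processes gives
\[
\log\E\exp\Big(\theta\sum_{i\in I}X_i\Big)
=\rho\sum_{k\ge1}\ \sum_{\tau^1<\dots<\tau^k}\int\prod_{p=1}^k\big(e^{\theta G_{\tau^p}}-1\big)\,d\mu,
\]
where the $\tau^p$ range over the starting times of the slabs.

We sum over $\tau^k,\tau^{k-1},\dots,\tau^2$ in this order, each time using the Markov property at the end of the preceding slab. By \eqref{slab} and \eqref{pot}, each of these sums contributes a factor of at most $1/2$. The sum over $\tau^1$ contributes at most $|I|\sum_y\Psi(y)\le C\ell^d|I|$. Hence the logarithm is at most $C\rho\ell^d|I|\le|I|$.

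By Markov's inequality, $(b_i)$ occurs for all $i\in I$ with probability at most $e^{-(\theta w-1)|I|}$. This gives \eqref{each}.
\end{proof}

\section{Bad points at large scales}\label{S:bad}

In this section we prove Proposition \ref{P:bad}, by extracting a large thin subset of $B_1$ from each point of $B_j$. For $j\ge1$, put
\[
h_j=\frac{T_{j+1}}{4q_jb_j}\ge\frac{q_j^7\,T_j}{4}.
\]
The only \emph{$1$-witness} for $z$ is $\{z\}$. A \emph{$(j+1)$-witness} for $z$ is a union of $j$-witnesses for $b_j$ points of $\Lambda(z,2T_{j+1})$ that are at mutual distance at least $h_j$.

\begin{lemma}\label{L:wit}
Let $j\ge1$.
\begin{itemize}
\item[(i)] Every $z\in B_j$ has a $j$-witness contained in $B_1$.
\item[(ii)] A $j$-witness $S$ for $z$ lies within distance $3RT_j$ of $z$. It has $n_j$ points, at mutual distance at least $\ell^2$, and $\sum_{z'\in S}\Gamma(y-z')\le2$ for all $y$.
\item[(iii)] A given point has at most $w^{Cn_j}$ $j$-witnesses.
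\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z\in B_{j+1}$, and take a maximal subset of $B_j\cap\Lambda(z,2T_{j+1})$ whose points are at mutual distance at least $h_j$. If it had fewer than $b_j$ points, then $B_j\cap\Lambda(z,2T_{j+1})$ would be covered by fewer than $b_j$ cubes with sides in $[T_j,4h_j]$. As $4h_jb_j=T_{j+1}/q_j$, this contradicts $z\in B_{j+1}$. The claim follows by induction.

(ii) The distance to $z$ is at most $2R(T_2+\dots+T_j)\le3RT_j$. For $j\le4$ a witness is a single point. For $j\ge4$, the $b_j$ parts of a $(j+1)$-witness are at mutual distance at least $h_j-6RT_j\ge2T_j$, and $T_j\ge T_4\ge w^{81}\ge\ell^2$. This proves the claims on size and separation.

Let $\Pi_j$ be the supremum of $\sum_{z'\in S}\Gamma(y-z')$ over all $y$ and all $j$-witnesses $S$, so that $\Pi_4=1$. Put $(\alpha,\beta)=(\frac25,\frac12)$ if $d=1$, and $(\alpha,\beta)=(\frac35,1)$ if $d\ge2$. Then $n_j=(T_j/T_4)^\alpha$ for $j\ge4$. Any point $y$ is at distance at least $T_j$ from all but at most one of the parts of a $(j+1)$-witness. Hence, for $j\ge4$,
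\[
\Pi_{j+1}-\Pi_j\le n_{j+1}\Big(\frac{\ell^2}{T_j}\Big)^\beta=b_j\Big(\frac{T_j}{T_4}\Big)^{\alpha-\beta}\Big(\frac{\ell^2}{T_4}\Big)^\beta .
\]
For $j=4$, the right hand side is at most $(16w)^{12}w^{-39/2}\le1/2$. When $j$ increases by one, it is multiplied by at most $2^{12}q_j^{-2}\le1/2$. Thus $\Pi_j\le2$ for all $j$.

(iii) The number $M_j$ of $j$-witnesses satisfies $M_1=1$ and $M_{j+1}\le(T_{j+1}^{d+2}M_j)^{b_j}$. By \eqref{growth},
\[
\frac{\log M_j}{n_j}\le(d+2)\sum_{i\ge1}\frac{\log T_{i+1}}{n_i}\le C\log w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bad}]
Witnesses are thin. So Lemma \ref{L:wit} and Proposition \ref{P:thin} give
\[
\P(0\in B_j)\le w^{Cn_j}\exp(-w^{1/5}n_j)\le\exp(-w^{1/6}n_j).\qedhere
\]
\end{proof}

\section{Lifetime on the torus}\label{S:torus}

In this section $d=2$, and we prove Theorem \ref{T:torus}. The factor $\log L$ in both bounds comes from the logarithmic divergence of the planar Green function. It is the same factor as in the occupation time large deviations of Cox and Griffeath \cite{CG84}.

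\subsection{The lower bound}

We lift the faults and $\sigma$ periodically to $\Z^2$, and regard different lifts of a walk as different walks in the definition of $B_0$. Lemmas \ref{L:ren}, \ref{L:one} and \ref{L:wit} apply unchanged. Fix a large $w\ge2/\delta$ and let $\rho,\e\le e^{-w}$.

For large $L$, Proposition \ref{P:thin} still holds for thin sets contained in a cube of side $L/4$. To see this, repeat its proof for the walks on the torus, with the torus distance. Two points need comment.

First, a walk that is tame throughout a slab moves by at most $7\ell$ between integer times of that slab. So only one of its lifts can visit $\Lambda(z_i,3\ell)$.

Second, the left hand side of \eqref{pot} is now bounded by a sum over all lifts of $y$. It is needed only when $t$ is the end of a slab, in which case $\tau_i-t\le L/4$. The lift closest to the centre of the cube contributes at most $1/4$, as before. All other lifts are at distance at least $3L/8$ from every $x_i$. By the second bound in Lemma \ref{L:pot}, they contribute at most $CL^3e^{-cL}\le1/4$ in total. The resulting bound $1/2$ is all that the proof uses.

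In particular, Proposition \ref{P:bad} holds on the torus whenever $T_j\le\sqrt L$.

\begin{proof}[Proof of Theorem \ref{T:torus}(i)]
Let $j$ be the least index with $n_j\ge\log L$. By \eqref{bj}, $j=O(\sqrt{\log\log L})$, so that $b_{j-1}=(\log L)^{o(1)}$. Hence
\[
n_j=(\log L)^{1+o(1)},\qquad T_j=T_4n_j^{5/3}=(\log L)^{5/3+o(1)}.
\]
Let $h$ be the power of two with $\ell^3n_j\log L\le h<2\ell^3n_j\log L$. Then $h/T_j\to\infty$.

Apply Lemma \ref{L:ren} to $(U_j,B_j)$ with $Q=\lfloor L/(100RT_j)\rfloor$ and with $1/K$ in place of $\delta$. Call the resulting pair $(U',B')$, and put $T'=QT_j$. We claim that
\begin{equation}\label{top}
\P(z\in B')\le\exp\Big(-\frac{cL}{\ell^3\log L}\Big).
\end{equation}

Let $z\in B'$ and $E=B_j\cap\Lambda(z,2T')$. We argue as in Frostman's lemma. Let $E_0\subset E$ be maximal subject to the condition that every dyadic cube of side $\varrho\ge h$ contains at most $\varrho/h$ points of $E_0$. By maximality, every point of $E$ lies in a dyadic cube for which equality holds. The maximal such cubes are disjoint and cover $E$, and their sides add up to $h|E_0|$. Thus
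\[
h|E_0|\ge H_{T_j}(E)>T'/K.
\]
Split the dyadic cubes of side $h$ into eight classes according to the parities of their positions, and keep $M=\lfloor T'/(8Kh)\rfloor$ points of $E_0$ from one class. Call these points \emph{roots}. They are at mutual distance more than $h$, and a ball of radius $\varrho\ge h$ contains at most $C\varrho/h$ of them.

Let $S\subset B_1$ be a union of $j$-witnesses for the roots. It has $n=Mn_j\ge cL/(\ell^3\log L)$ points, at mutual distance at least $\ell^2$, and lies in a cube of side $L/4$.

We check that $S$ is thin. Fix a point $y$. At most one root is within distance $h/2$ of $y$, and its witness contributes at most $2$ to $\sum_{z'\in S}\Gamma(y-z')$. The other roots occupy at most $C\log L$ dyadic shells around $y$. The shell of radius $\varrho$ contributes at most $C(\varrho/h)\,n_j\ell^2/\varrho$. The total is therefore at most
\[
2+C\ell^2n_j(\log L)/h\le2+C/\ell\le3 .
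\]
Since $n_j\ge\log L$, the number of possible sets $S$ is at most $(L^3w^{Cn_j})^M\le(e^3w^C)^n$. Proposition \ref{P:thin} now gives $\P(z\in B')\le e^{-n}$, which proves \eqref{top}.

Finally, let $z=(t,x)$. If $z\in U'$, then by regularity we can keep taking $T'$-steps in $U'$ until we reach a point of $B'$. This must happen, since $U'$ contains no point with time coordinate less than $1$. Hence $\P(z\in U')\le tL^2\,\P(0\in B')$. By \eqref{top}, this tends to zero uniformly in $t\le\exp(c'L/\log L)$, for a suitable $c'=c'(w)>0$.

If $z\in U_j\setminus U'$, then $B_j$ meets $\Lambda(z,T')$. This has probability at most $L^3\exp(-w^{1/6}\log L)=o(1)$. As in \eqref{sum}, we have $\P(z\in U\setminus U_j)\le1/w$. Altogether, $\P(\sigma_t(x)=1)\le1/w+o(1)\le\delta$.
\end{proof}

\subsection{The upper bound}

Let $\varphi$ be Toom's rule. In this subsection constants may depend on $\rho$ and $\e$. The idea is to keep a high density of walks near the origin for a time of order $L$. During that time, the transient faults grow two lines of ones from the origin around the torus.

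An \emph{axial path} is a sequence of space-time points $(t-i,y_ie)$, $i=0,1,\dots$, where $e\in\{e_1,e_2\}$ is fixed and $y_{i+1}-y_i\in\{0,1\}$. We say that it \emph{advances} when $y_{i+1}=y_i+1$. Let $T=K'L$, where the integer $K'$ will be chosen below. Put $k=\lceil2\log_2\log L\rceil$ and $h=4^k$. Let $\mathcal E$ be the event that, for every integer $t\in[h,T]$, every axial path of $h$ points starting from $(t,0)$ is visited by a walk.

\begin{lemma}\label{L:cost}
For every $\rho>0$ and all large $L$, we have $\P(\mathcal E)\ge\exp(-CL/\log L)$.
\end{lemma}

\begin{proof}
We tilt the walks by a Doob transform, as Li and Sznitman \cite{LS14} do for interlacements. For a constant $A$ to be chosen, put
\[
g=1+\sqrt{A/\rho}\;\psi,\qquad \psi(x)=\min\Big\{1,\Big(2-\frac{8\log|x|}{\log L}\Big)_+\Big\},\qquad\psi(0)=1.
\]
Thus $\psi=1$ for $|x|\le L^{1/8}$, and $\psi=0$ for $|x|\ge L^{1/4}$. Let $\mu'$ be the measure on paths over $[0,T]$ of the chain with jump rates $\frac\nu4g(y)/g(x)$ between neighbours, started from its reversible measure $\rho g^2$. Let $\P'$ be the law of the Poisson process with intensity $\mu'$.

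\medskip\noindent\emph{The cost.} If $\mathcal L$ is the generator of the original walk, then
\[
f:=\frac{d\mu'}{d(\rho\mu)}=g(Y_0)g(Y_T)\exp\Big(-\int_0^T\frac{\mathcal Lg}{g}(Y_u)\,du\Big).
\]
The total mass of $\mu'$ is at least that of $\rho\mu$. So the relative entropy satisfies
\[
H(\P'\,|\,\P)\le\int\log f\,d\mu'
=\rho\sum_xg(x)^2\log g(x)^2+\frac{\rho\nu T}4\sum_{\{x,y\}:\,x\sim y}\big(g(x)-g(y)\big)^2 .
\]
The first term is at most $C\sqrt L$, and the second is at most $CT/\log L$. The entropy inequality gives $\P(\mathcal E)\ge\exp\big(-(H(\P'|\P)+\log2)/\P'(\mathcal E)\big)$. It remains to show that $\P'(\mathcal E)\to1$ for a suitable $A$.

\medskip\noindent\emph{The tilted walks.} Let $\mathcal C_k$ be the set of the $2^k$ integers in $[0,h)$ whose digits in base $4$ are $0$ or $1$. Fix $t$ and $e$, and restrict an axial path from $(t,0)$ to the indices $i\in\mathcal C_k$. The number $M'_k$ of possible restrictions satisfies $M'_0=1$ and $M'_k\le(4^{k-1}+1)(M'_{k-1})^2$. Hence $M'_k\le\exp(C_12^k)$.

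Fix one such restriction $S$, and let $N(Y)$ be the number of its points visited by $Y$. For $i\in\mathcal C_k$, exactly $2^p$ indices $i'\in\mathcal C_k$ differ from $i$ in digit $p$ and in no higher digit. They satisfy $|i-i'|\ge\frac23 4^p$. Transition probabilities over a time $u\in[1,h]$ are at most $C/u$. Therefore
\[
\int N\,d\mu=2^k,\qquad\int N^2\,d\mu\le2^k\Big(1+C\sum_{p\ge0}2^p4^{-p}\Big)\le C_22^k .
\]
By the Cauchy--Schwarz inequality, $\mu(N\ge1)\ge2^k/C_2$.

Since $h\le4(\log L)^4$, the paths that visit $S$ and leave $\{|x|\le L^{1/8}-1\}$ during $[t-h,t]$ have $\mu$-measure $o(2^k)$. On paths over this time interval that stay in this set, $\mu'$ equals $\rho g(0)^2\mu\ge A\mu$. Thus $\mu'(N\ge1)\ge A2^k/(2C_2)$. With $A=2C_2(C_1+1)$, a union bound gives
\[
\P'(\mathcal E^c)\le2T\,M'_k\,e^{-(C_1+1)2^k}\le2Te^{-(\log L)^2}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:torus}(ii)]
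Suppose that $\sigma_t(x)=0$ with $t\ge1$. Then $(t,x)\notin F$, and for each $e\in\{e_1,e_2\}$ one of $\sigma_{t-1}(x)$ and $\sigma_{t-1}(x+e)$ is zero. So a zero on a coordinate axis at time $T$ is the start of an axial path of $T$ points that avoids $F$.

At most $2L(eK'/2)^{2L}$ of these paths advance fewer than $2L$ times. Each avoids the transient faults with probability $(1-\e)^{K'L}$. Choose $K'$ so large that the event $\mathcal E'$, that all of them contain a transient fault, has probability at least $1/2$.

A path that advances at least $2L$ times passes through the origin with at least $L\ge h$ steps still to go. On $\mathcal E$, it contains a fault. Hence on $\mathcal E\cap\mathcal E'$ both axes are filled with ones at time $T$, whatever the configuration at time $0$.

Full axes are preserved by Toom's rule. By induction on $2L-x_1-x_2$, the site $(x_1,x_2)\in[1,L-1]^2$ is then a one at all times from $T+2L-x_1-x_2$ on. So $\sigma_t\equiv1$ for all $t\ge T+2L$.

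It remains to repeat the attempt. Let $p=\exp(-CL/\log L)$ be the bound of Lemma \ref{L:cost} for the density $\rho/2$, and let $N_0=\lceil3\rho L^2/4\rceil$. At density $\rho/2$, there are more than $N_0$ walks with probability at most $e^{-cL^2}$. The event $\mathcal E$ is increasing in the set of walks. So it has probability at least $p/2$ for $N_0$ walks started from independent uniform points.

At density $\rho$, there are at least $N_0$ walks with probability tending to one. Choose $N_0$ of them independently of their paths. Divide time into rounds, each consisting of a pause of length $L^3$ and an attempt of length $T$. After a pause, the transition probabilities of a walk are at least $L^{-2}(1-L^2e^{-cL})$. So the joint law of the chosen walks, given the past, is at least half of the uniform law.

Each attempt therefore realizes the time shift of $\mathcal E\cap\mathcal E'$ with conditional probability at least $p/8$. With probability tending to one, one of the first $\lceil p^{-2}\rceil$ attempts succeeds. This proves the claim.
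\end{proof}

\appendix
\section{Random walk estimates}\label{S:rw}

We prove here the three estimates used in Section \ref{S:thin}. Throughout, $Y$ is a simple random walk with jump rate $\nu$, started from an arbitrary point.

\begin{lemma}\label{L:tame}
For any integer $t\ge w$, the probability that $Y$ is not tame at time $t$ is at most $e^{-w^{1/4}}$.
\end{lemma}

\begin{proof}
The increments $Y^{i+1}-Y^i$ are i.i.d., symmetric, and have all exponential moments. By a Chernoff bound, (T1) fails with probability at most $Cw^2e^{-cw^{1/3}}$.

Fix $s$ with $v_s>0$, and write $g=g^s$. Then $u_s\ne0$. So the increments of $g$ have negative mean and are unbounded from below. Let $n=\lfloor w^{1/3}\rfloor$. Call $k\in[n,w-n]$ a \emph{local cut} if
\[
g_j\ge g_k\ \ (k-n\le j\le k),\qquad g_{k+1}<g_k-2\kappa R,\qquad g_i\le g_{k+1}\ \ (k<i\le k+n).
\]
These three events are independent. A walk with negative drift stays non-positive forever with positive probability, so their intersection has probability at least $c>0$, uniformly in $n$. It depends only on the increments in $[k-n,k+n]$.

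An interval of length at least $w^{2/3}$ contains at least $w^{1/3}/3$ such windows with disjoint interiors. Hence, outside an event of probability $w^2e^{-cw^{1/3}}$, every interval in (T2) contains a local cut. Outside another event of probability $Cw^2e^{-cn}$, we have $g_i<g_j-2\kappa R$ whenever $i-j\ge n$, and then every local cut is an $s$-cut. Summing over $s$ proves the lemma.
\end{proof}

\begin{lemma}\label{L:pair}
Two independent walks are within distance $4Rw$ at more than $w^{13}$ integer times in $[0,6\ell]$ with probability at most $e^{-w}$. The same holds on a torus of side $L\ge\ell$.
\end{lemma}

\begin{proof}
For $1\le t\le6\ell$, the first coordinate of their difference takes any given value with probability at most $Ct^{-1/2}$. So the expected number of such times is at most $n:=\lceil Cw\sqrt\ell\,\rceil\le C'w^{23/2}$, uniformly in the starting points. By Markov's inequality and the strong Markov property, this number exceeds $2kn$ with probability at most $2^{-k}$. Take $k=\lfloor w^{13}/(2n)\rfloor\ge cw^{3/2}$.
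\end{proof}

\begin{lemma}\label{L:pot}
Let $\Psi$ be as in \eqref{defV}. Then $P_t\Psi(x)\le C\theta\,\Gamma(t,x)$ for all $t\ge0$ and $x\in\Z^d$. If $|x|\ge\max(t,\ell^2)$, then $P_t\Psi(x)\le C\theta e^{-c|x|}$. The constants do not depend on $\theta$ or $w$.
\end{lemma}

\begin{proof}
If $|(t,x)|\le\ell^2$, use $\Psi\le2\theta$. If $t\ge\max(|x|,\ell^2)$, then
\[
P_t\Psi(x)\le Ct^{-d/2}\sum_y\Psi(y)\le C\theta\,\ell^dt^{-d/2}=C\theta\,\Gamma(t,x).
\]
If $|x|\ge\max(t,\ell^2)$, then $2r\le|x|/4$, and so
\[
P_t\Psi(x)\le2\theta\,\P\big(|Y_t-Y_0|\ge|x|/2\big)+2\theta e^{-|x|/16}.
\]
For every $a>0$, the probability is at most $2d\exp\big(-a|x|/2+\nu t(\cosh a-1)\big)$. For a small constant $a$, this is at most $2d\,e^{-c|x|}$. This proves the second bound, which implies the first in this case.
\end{proof}

\end{document}
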